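\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{maincor}{Corollary \ref{cor:raag}}
\newtheorem*{mainprop}{Proposition \ref{prop:alt}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\med}{med}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Distortion for Abelian Subgroups of $\Out(G)$]{Distortion for Abelian Subgroups of $\Out(G)$:\\ Hyperbolic and Right-Angled Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

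\begin{document}

\begin{abstract}
We show that finitely generated abelian subgroups of $\Out(G)$ and $\Aut(G)$ are uniformly undistorted whenever $G$ is a hyperbolic group or a right-angled Coxeter group. The same holds for untwisted automorphisms of right-angled Artin groups. As an application, we determine exactly which right-angled Artin groups have a distorted abelian subgroup in their outer automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated subgroup of a finitely generated group $Q$ is \emph{undistorted} when its own word metric is bi-Lipschitz to the one it inherits from $Q$. For cyclic subgroups this is measured by the \emph{translation length} $\tau_Q(q)=\lim_k|q^k|/k$. The group $Q$ is \emph{translation discrete} if $\tau_Q$ is bounded away from zero on elements of infinite order. When $Q$ consists of automorphisms of a group $G$, one bounds $\tau_Q$ from below using functions on $G$ that a generator of $Q$ changes only a little. We will use two such functions, the logarithm of length and the amount of twisting.

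Free groups belong to two large families whose automorphisms have been studied with $\Out(F_n)$ as a model. The first is the family of hyperbolic groups, which also contains surface groups. The second is the family of right-angled Artin groups $A_\Gamma$, alongside which we consider the right-angled Coxeter groups. In the Artin case some restriction is needed, since $\Out(\Z^3)=GL_3(\Z)$ has distorted cyclic subgroups. The usual one is to pass to \emph{untwisted} automorphisms, which for $F_n$ are all automorphisms.

Mapping class groups are translation discrete by Farb, Lubotzky and Minsky \cite{FLM}, and $\Out(F_n)$ is by Alibegovi\'c \cite{Ali}. Wigglesworth \cite{Wig} proved that all abelian subgroups of $\Out(F_n)$ are undistorted. Papavasileiou and Sykiotis \cite{PS} extended Alibegovi\'c's theorem to virtually free groups. For one-ended hyperbolic $G$ satisfying an orientability condition, Had\v{z}iosmanovi\'c and Mangioni \cite{HM} recently showed that $\Out(G)$ is virtually hierarchically hyperbolic, so it is translation discrete by \cite{AHPZ}. For right-angled Artin groups, Charney and Vogtmann \cite{CV} obtained positive translation lengths for untwisted automorphisms when $\Gamma$ is homogeneous. Related results on growth for virtually special groups are due to Fioravanti \cite{Fio2}. We treat all hyperbolic groups, with arbitrary torsion and any number of ends, and all defining graphs.

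\begin{mainthm}
Let $Q$ be $\Out(G)$ or $\Aut(G)$, where $G$ is a hyperbolic group or a right-angled Coxeter group, or let $Q$ be the untwisted subgroup of $\Out(A_\Gamma)$ or $\Aut(A_\Gamma)$. Then $Q$ is translation discrete, and its finitely generated abelian subgroups are undistorted. Moreover, given a word metric on $Q$ and $k\geq1$, there is $c>0$ such that every subgroup isomorphic to $\Z^k$ has a basis $\phi_1,\dots,\phi_k$ with
\[|\phi_1^{p_1}\cdots\phi_k^{p_k}|\geq c\max_i|p_i|\qquad\text{for all }(p_i)\in\Z^k.\]
\end{mainthm}

The case $Q=\Out(F_n)$ contains the main theorem of \cite{Wig}. To our knowledge the result is new for general hyperbolic groups, already for a free product of two closed surface groups, and for general right-angled groups. It also lets us settle the question for the full group $\Out(A_\Gamma)$.

\begin{maincor}
For a finite simplicial graph $\Gamma$, the following are equivalent.
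\begin{enumerate}
\item $\Out(A_\Gamma)$ is translation discrete.
\item Every finitely generated abelian subgroup of $\Out(A_\Gamma)$ is undistorted.
\item $\Out(A_\Gamma)$ does not contain the integral Heisenberg group.
\item Whenever $v\neq w$ and $\st(v)\subseteq\st(w)$, no vertex $a\notin\{v,w\}$ has $\lk(a)\subseteq\st(v)$, and $\Gamma\setminus\st(w)$ meets at most one component of $\Gamma\setminus\st(v)$.
\end{enumerate}
\end{maincor}

In particular, Theorem \ref{thm:main} does not extend to toral relatively hyperbolic groups: it fails for $\Z^2*\Z$.

The main step is a gap statement for single automorphisms. Below, $\str(\phi)$ is the exponential growth rate of $\phi$, and a comparison triple is an algebraic record of a Dehn twist (Definition \ref{def:triple}). An automorphism is \emph{admissible} if $G$ is hyperbolic or right-angled Coxeter, or if $G=A_\Gamma$ and it is untwisted.

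\begin{mainprop}
Let $G$ be a hyperbolic or right-angled group. There are $N\geq1$ and $\lambda>1$ such that, for every admissible $\phi\in\Out(G)$, either $\phi^N=1$, or $\str(\phi^N)\geq\lambda$, or $\phi^N$ has a comparison triple.
\end{mainprop}

Several ideas are borrowed. The division into an exponential and a twisting case follows \cite{Ali,Wig}, and our twisting functions generalize Alibegovi\'c's. Comparison triples are modelled on the comparison homomorphisms of Feighn and Handel \cite{FH}. Induction by restriction to joins comes from \cite{CCV}, and the Heisenberg subgroups above are those of Day \cite{Day}; see also \cite{CV}. The passage from translation discreteness to abelian subgroups goes back to Conner \cite{Con}. It gives a short route from \cite{Ali} to \cite{Wig}, for which we claim no novelty.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation, and section \ref{sec:trans} reduces the problem to translation discreteness. In section \ref{sec:exp} we bound translation length in terms of growth, and show that slow growth forces a periodic splitting. In section \ref{sec:twist} we construct the twisting functions. Proposition \ref{prop:alt} is proved in section \ref{sec:alt}, and section \ref{sec:general} deduces the theorem and its corollary.

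\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is finitely generated and $\Phi\in\Aut(G)$ represents $\phi\in\Out(G)$. We say that $\phi$ \emph{acts trivially} on $H\leq G$ if some representative fixes $H$ pointwise. Put $\widehat G=G\rtimes_\Phi\langle t\rangle$, and call the elements of $Gt^k$ the \emph{lifts} of $\phi^k$. Conjugation by the lifts gives exactly the representatives of $\phi^k$. The \emph{stretch factor} is
\[\str(\phi)=\sup_{g\in G}\ \limsup_{k\to\infty}\ \max\{1,\tau_G(\Phi^k(g))\}^{1/k}.\]
It depends only on $\phi$, and $\str(\phi^j)=\str(\phi)^j$ for $j\geq1$.

\begin{defn}\label{def:triple}
A \emph{comparison triple} for $\phi$ is a triple $(u,x,y)\in G^3$ such that some representative of $\phi$ fixes $u$ and $x$ and sends $y$ to $uyu^{-1}$, and
\begin{itemize}
\item[$(*)$] no positive power of $u$ is a product $u_1u_2$ of commuting elements with $[u_1,x]=[u_2,y]=1$.
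\end{itemize}
\end{defn}

Then $u$ has infinite order, and $(u^j,x,y)$ is a comparison triple for $\phi^j$ for $j\geq 1$. In a hyperbolic group, $(*)$ holds if and only if no positive power of $u$ commutes with $x$ or with $y$. Indeed, if $u$ has infinite order and $u^k=u_1u_2$ as above, then $u_1,u_2$ lie in the virtually cyclic centralizer of $u^k$. One of them has infinite order, and so shares a power with $u$.

\subsection{Right-Angled Groups}
By a \emph{right-angled group} $G=G_\Gamma$ we mean the right-angled Artin or Coxeter group of a finite simplicial graph $\Gamma$. We use the following standard facts. The subgroup $G_\Delta$ spanned by a full subgraph $\Delta$ is a convex retract. Its center is generated by the vertices of $\Delta$ adjacent to all the others. The centralizer of a vertex $v$ is $G_{\st(v)}$. The normalizer of $A_\Delta$ in $A_\Gamma$ is $A_{\Delta\cup\lk(\Delta)}$, where $\lk(\Delta)=\bigcap_{v\in\Delta}\lk(v)$. The Cayley graph is the $1$-skeleton of a CAT(0) cube complex, whose median we denote by $\med$. Hyperplanes are labelled by vertices of $\Gamma$, and crossing hyperplanes have adjacent labels.

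By \cite{Lau}, $\Aut(A_\Gamma)$ is generated by the following automorphisms:
\begin{itemize}
\item graph symmetries and inversions;
\item \emph{partial conjugations}, which conjugate one component of $\Gamma\setminus\st(v)$ by $v$;
\item \emph{folds} $a\mapsto ab$, where $a\neq b$ and $\lk(a)\subseteq\lk(b)$;
\item \emph{adjacent transvections} $v\mapsto vw$, where $v\neq w$ and $\st(v)\subseteq\st(w)$.
\end{itemize}
The first three families generate the untwisted subgroup. The folds and partial conjugations generate a finite index subgroup $U_0$ of its image in $\Out(A_\Gamma)$. The other groups in Theorem \ref{thm:main} are also finitely generated \cite{DG,Muh}.

\begin{thm}[{\cite[Proposition A]{Fio}}]\label{thm:cmp}
An automorphism $\Phi$ of a right-angled group is admissible if and only if there is $C$ with $d(\Phi(\med(p,q,r)),\med(\Phi p,\Phi q,\Phi r))\leq C$ for all $p,q,r$.
\end{thm}

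In particular, if an admissible $\Phi$ preserves $G_\Delta$, then its restriction to $G_\Delta$ is admissible.

\subsection{Torsion and Splittings}
Given $M\geq2$, we always write $N_0=(M!)^2$.

\begin{lemma}\label{lem:power}
Let $F\trianglelefteq K$ with $|F|\leq M$ and $K/F$ abelian. For $k\in K$, the element $k^{N_0}$ is central in $K$ and depends only on the coset $kF$.
\end{lemma}
\begin{proof}
The element $h=k^{M!}$ centralizes $F$, so all elements of $hF$ have the same $M!$-th power. This coset contains the conjugates of $h$ and the $M!$-th powers of the elements of $kF$.
\end{proof}

Call $G$ \emph{$M$-bounded} if its finite subgroups have order at most $M$, and any element commuting with a positive power of $a\in G$ commutes with $a^{N_0}$. This property passes to subgroups. Hyperbolic groups are $M$-bounded for some $M$, by Lemma \ref{lem:power}, since the centralizer of an infinite order element is finite-by-$\Z$. So are right-angled groups: roots are unique in $A_\Gamma$, and in the Coxeter case all squares lie in the commutator subgroup, which embeds in a right-angled Artin group \cite{HW}.

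A \emph{splitting} of $G$ is a minimal action without inversions on a simplicial tree $T$ other than a point. We say $\phi$ \emph{preserves} $T$ if $T$ has an automorphism $f$ that is \emph{$\Phi$-equivariant}, meaning $f(gp)=\Phi(g)f(p)$. Then $\widehat G$ acts on $T$. A vertex is \emph{redundant} if it has valence two and its stabilizer fixes both incident edges. Let $m(G)$ be the supremum of the number of edge orbits in splittings over finite groups without redundant vertices, or $0$ if there are none. Vertex groups of splittings over finite groups are finitely generated and undistorted.

\begin{lemma}\label{lem:access}
If the finite subgroups of $G$ have bounded order, then $m(G)<\infty$. If moreover $G$ is not virtually cyclic, then every vertex group $H$ of a one-edge splitting over a finite group properly contains its incident edge groups and satisfies $m(H)<m(G)$.
\end{lemma}
\begin{proof}
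Linnell's theorem \cite{Lin} bounds the number of edges in a reduced splitting. Any splitting $T$ without redundant vertices collapses to a reduced one. Each collapsed subtree of $T/G$ has a root that carries its whole fundamental group. By minimality, its other leaves meet uncollapsed edges, so it has boundedly many leaves and branch points. Moving away from the root, the orders of edge groups never increase, and they drop at every vertex of valence two in $T/G$. This bounds the size of the subtree.

If $H$ equals an incident edge group, then the one-edge splitting is an HNN extension of a finite group over itself, so $G$ is virtually cyclic. Otherwise the splitting has no redundant vertices. Refining it by a splitting of $H$ that realizes $m(H)$ gives a splitting without redundant vertices and with at least $m(H)+1$ edge orbits.
\end{proof}

\section{Translation Lengths in Abelian Subgroups}\label{sec:trans}

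Homomorphisms between finitely generated groups are Lipschitz. So if $Q'\to Q$ has finite kernel and $Q$ is translation discrete, then so is $Q'$. The converse holds when the image has finite index. Translation discreteness also passes to direct products. The following lemma (compare \cite{Con}) explains why it suffices to study one element at a time.

\begin{lemma}\label{lem:lattice}
Suppose $\tau_Q\geq\epsilon>0$ on elements of infinite order. Then every subgroup $A\cong\Z^k$ of $Q$ has a basis with $|a_1^{p_1}\cdots a_k^{p_k}|\geq c_k\,\epsilon\max_i|p_i|$, where $c_k>0$ depends only on $k$. In particular, finitely generated abelian subgroups of $Q$ are undistorted.
\end{lemma}
\begin{proof}
On $A$, the function $\tau=\tau_Q$ is subadditive and homogeneous, so it extends to a seminorm on $A\otimes\R$. The open ball of radius $\epsilon$ contains no nonzero lattice point, so it has finite volume by Minkowski's theorem. Hence $\tau$ is a norm.

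By John's theorem there is a Euclidean norm with $\|\cdot\|\leq\tau\leq\sqrt k\,\|\cdot\|$. By Hermite's theorem, $A$ has a basis for which $\prod\|a_i\|$ is at most $C_k$ times the covolume. For $a=a_1^{p_1}\cdots a_k^{p_k}$, Cramer's rule and Hadamard's inequality give $|p_i|\,\|a_i\|\leq C_k\|a\|$. Since $\|a_i\|\geq\epsilon/\sqrt k$ and $|a|\geq\tau(a)\geq\|a\|$, the claim follows.
\end{proof}

\section{The Exponential Case}\label{sec:exp}

\begin{lemma}\label{lem:exp}
For every finitely generated $Q\leq\Out(G)$ there is $\kappa>1$ such that $\tau_Q(\phi)\geq\log\str(\phi)/\log\kappa$ for all $\phi\in Q$.
\end{lemma}
\begin{proof}
Choose $\kappa$ so that the generators of $Q$ and their inverses have $\kappa$-Lipschitz representatives. Then $\tau_G(\Phi^k(g))\leq\kappa^{|\phi^k|}\tau_G(g)$.
\end{proof}

To make this bound uniform we must understand stretch factors close to $1$. We use Lyman's extension of the relative train tracks of Bestvina and Handel, in the following form. Its last sentence is the usual consequence of the definition \cite[Lemma 5.8]{BH}.

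\begin{thm}[\cite{Lym}]\label{thm:rtt}
Suppose $\phi$ preserves the deformation space of a splitting over finite groups. Then there are a cocompact tree $T$ in this space with finite edge stabilizers, a $\Phi$-equivariant map $f\colon T\to T$ taking edges to nontrivial reduced edge paths, and a finite filtration of $T$ by $G$- and $f$-invariant subforests $T_r$, as follows. The transition matrix of each stratum $H_r=\overline{T_r\setminus T_{r-1}}$ is zero or irreducible. If its spectral radius $\lambda_r$ exceeds $1$, then $f$ satisfies the relative train track conditions for $H_r$. In that case, for every $r$-legal path $\sigma\subset T_r$, tightening $f(\sigma)$ cancels no edge of $H_r$ and gives an $r$-legal path.
\end{thm}

Here a reduced path is \emph{$r$-legal} if it takes no turn between edges of $H_r$ that is folded by an iterate of $f$.

\begin{prop}\label{prop:periodic}
Let $G$ have infinitely many ends and finite subgroups of bounded order, and put $m=m(G)$. If $\str(\phi)^m<1+1/m$, then for some $1\leq j\leq m$ the power $\phi^j$ preserves a one-edge splitting over a finite group.
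\end{prop}
\begin{proof}
Apply Theorem \ref{thm:rtt} to the Stallings--Dunwoody deformation space, which is invariant under all automorphisms. Fix $\mu>\str(\phi)$ with $\mu^m<1+1/m$. As in \cite[\S3]{Wig}, we first make $f$ $\mu$-Lipschitz.

Suppose $\lambda_r>1$. The tightened image of an edge of $H_r$ under a high power of $f$ is $r$-legal, and it crosses two oriented edges $e,ge$ of $H_r$ in the same orbit. Then $g$ is hyperbolic, and the segment from $e$ to $g^ie$ is $r$-legal for every $i\geq1$. Its tightened image under $f^k$ has at least $ci\lambda_r^k$ edges, with $c>0$ independent of $i$ and $k$. So $\Phi^k(g)$ translates by at least $c\lambda_r^k$ in $T$, and $\lambda_r\leq\str(\phi)$.

Thus the full transition matrix $A$, whose rows record the images of edges, has spectral radius less than $\mu$. The positive vector $\ell=\sum_{k\geq0}\mu^{-k}A^k\mathbf 1$ satisfies $A\ell\leq\mu\ell$. With these edge lengths, and $f$ linear on edges, $f$ is $\mu$-Lipschitz. Replace $T$ by its minimal subtree, compose $f$ with the nearest point retraction, and erase redundant vertices. Now $T$ has at most $m$ edge orbits. The map $f$ is piecewise linear, $\mu$-Lipschitz, and surjective by minimality.

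Let $\nu$ be the measure on $T/G$ given by length divided by $|G_e|$ on each edge $e$, scaled to have total mass $1$. Fix an edge $e$ of mass at least $1/m$, and let $0\leq j\leq m$. If $f^j(p)=q$ with $q$ generic, then the orbit of $p$ contains $|G_q|/|G_p|$ preimages of $q$. Changing variables therefore gives
\[\int_{T/G}\#(f^j)^{-1}(q)\,d\nu(q)=\int_{T/G}|(f^j)'|\,d\nu\leq\mu^m<1+\frac1m .\]
The integrand on the left is at least $1$. So some generic point $q\in e$ has exactly one preimage $p$, which is interior to an edge $e_j$.

Each side of $p$ is connected and its image misses $q$. By surjectivity, the two sides of $p$ go to different sides of $q$. The same holds for all translates. Hence $f^j$ induces a bijection from the components of $T\setminus Gp$ to those of $T\setminus Gq$, preserving adjacency. This is a $\Phi^j$-equivariant isomorphism $T_{e_j}\to T_e$, where $T_e$ is obtained by collapsing all edges outside the orbit of $e$. Two of $e_0,\dots,e_m$ lie in the same orbit, say $e_i$ and $e_j$ with $i<j$. Then $\phi^{j-i}$ preserves $T_e$.
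\end{proof}

\section{The Twisting Case}\label{sec:twist}

In this section $G$ is hyperbolic or right-angled. We bound the translation length of any automorphism with a comparison triple, using a function with the following properties.

\begin{prop}\label{prop:tw}
There is a function $\tw\colon G\to[0,\infty)$ such that:
\begin{enumerate}
\item For each admissible $\Phi$ there is $D$ with $\tw(\Phi(g))\geq\tw(g)-D$ for all $g$.
\item If $(u,x,y)$ satisfies $(*)$, there are $\pi\colon G\to\R$ and $B\geq0$ such that, for all $p,q\in G$ and $k\in\Z$,
\begin{enumerate}
\item $|\pi(u^kp)-\pi(p)-k|\leq B$;
\item $\tw(p^{-1}q)\geq|\pi(p)-\pi(q)|-B$;
\item $\min\{\pi(p),\pi(xp)\}\leq B$ and $\max\{\pi(p),\pi(yp)\}\geq-B$.
\end{enumerate}
\end{enumerate}
\end{prop}

\subsection{Twisting in Hyperbolic Groups}
Write $\tau=\tau_G$. Let $w$ have infinite order, with fixed points $w^\pm\in\partial G$. A \emph{coordinate} for $w$ is a function $\pi_w\colon G\to\R$ that records the parameter of a closest point on some unit speed geodesic from $w^-$ to $w^+$. The following facts are standard (see \cite{BrH}). The constants are independent of $w$ and of the coordinates.
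\begin{itemize}
\item[(H1)] $\tau(w)\geq\ell_0>0$.
\item[(H2)] $|\pi_w(p)-\pi_w(q)|\leq d(p,q)+C$, and $|\pi_w(w^kp)-\pi_w(p)-k\tau(w)|\leq C$ for all $k\in\Z$.
\item[(H3)] For each automorphism $\Phi$ there is $C_\Phi$ such that $\pi_w(p)\leq\pi_w(q)$ implies $\pi_{\Phi(w)}(\Phi p)\leq\pi_{\Phi(w)}(\Phi q)+C_\Phi$.
\end{itemize}
The second part of (H2) holds because $w^k$ preserves the ends of the geodesic and moves it a uniformly bounded Hausdorff distance. Fact (H3) follows from the Morse lemma, because a closest point to $p$ is a coarse center of the triangle $(p,w^-,w^+)$.

\begin{proof}[Proof of Proposition \ref{prop:tw} for hyperbolic groups]
Define
\[\tw(g)=\sup\frac{|\pi_w(g)-\pi_w(1)|}{\tau(w)},\]
where the supremum is over all $w$ of infinite order and all coordinates. It is finite by (H1) and (H2).

For (1), fix $w$ and $\pi_w$. Write $\{1,g\}=\{p,q\}$ with $\delta=\pi_w(q)-\pi_w(p)\geq0$, and let $k=\lfloor(\delta-C)/\tau(w)\rfloor$. Then $\pi_w(w^kp)\leq\pi_w(q)$. With $w'=\Phi(w)$, (H3) and (H2) give
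\[\pi_{w'}(\Phi q)-\pi_{w'}(\Phi p)\geq k\tau(w')-C-C_\Phi .\]
Hence $\tw(\Phi(g))\geq\delta/\tau(w)-1-(2C+C_\Phi)/\ell_0$, which proves (1).

For (2), take $\pi=\pi_u/\tau(u)$. Then (a) follows from (H2). Property (b) holds because $g\mapsto\pi_u(pg)$ is a coordinate for $p^{-1}up$. If the first half of (c) fails for every $B$, there is a sequence with $p_i\to u^+$ and $xp_i\to u^+$. So $x$ lies in the stabilizer of $u^+$, which is finite-by-$\Z$. Then $x$ commutes with a positive power of $u$, contrary to $(*)$. The second half is symmetric.
\end{proof}

\subsection{Twisting in Right-Angled Groups}
Let $n$ be the number of vertices of $\Gamma$. Define $\tw(g)$ to be the largest $k\geq 0$ such that a reduced word for $g$ contains a subword $w^k$, with $w$ of infinite order. Note that $\tw(g^{-1})=\tw(g)$.

A hyperplane crossed by an oriented geodesic has a \emph{negative} side, containing the start, and a \emph{positive} side. If two such hyperplanes do not cross each other, then the positive side of the later one lies in that of the earlier one. We will use the following observation.
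\begin{itemize}
\item[(S)] If $\sigma$ is a geodesic, and each hyperplane it crosses has $p$ on its negative side and $q$ on its positive side, then the label of $\sigma$ is a subword of a reduced word for $p^{-1}q$.
\end{itemize}
Indeed, the map $r\mapsto\med(p,r,q)$ takes $\sigma$ to a subpath of a geodesic from $p$ to $q$, which crosses the same hyperplanes in the same order and direction.

\begin{proof}[Proof of Proposition \ref{prop:tw} for right-angled groups]
Let $u$ have infinite order and minimal length in its conjugacy class. Decomposing its support as a join writes $u$ as a product of commuting \emph{factors}, whose supports are not joins. Let $z$ be a factor of infinite order. The bi-infinite path $L$ through $1$ labelled $\cdots zzz\cdots$ is a geodesic. Call its segment from $z^i$ to $z^{i+1}$ the $i$-th \emph{period}. Let $\mathfrak h_i$ be the positive side of the first hyperplane of that period, and put
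\[\pi(p)=\max\{i\mid p\in\mathfrak h_i\}.\]
The $\mathfrak h_i$ are nested. The other factors of $u$ commute with every letter of $z$, so they preserve each $\mathfrak h_i$. Therefore $\pi(up)=\pi(p)+1$.

The complement graph of the support of $z$ is connected. So two hyperplanes of $L$ that are at least $n$ periods apart are joined by a chain of hyperplanes, one in each period, in which consecutive labels are equal or nonadjacent. Their positive sides are thus nested. It follows that $p$ is on the positive side of all hyperplanes in periods $\leq\pi(p)-n$, and on the negative side of all those in periods $\geq\pi(p)+1+n$. By (S),
\begin{equation}\label{eq:b}
\tw(p^{-1}q)\geq|\pi(p)-\pi(q)|-2n.
\end{equation}
Taking $q=u^kp$, we see that every element $g$ of infinite order satisfies
\begin{equation}\label{eq:power}
\tw(g^k)\geq k-2n.
\end{equation}

We now prove (2). After conjugating the triple, we may assume that $u$ has minimal length. By $(*)$, some factor $z$ has no positive power commuting with $x$ or with $y$. Use this factor to define $\pi$. Then (a) and (b) hold by the above.

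For (c), suppose that $\pi(p)$ and $\pi(xp)$ are both at least $j+n$. For $0\leq i\leq j$, the point $z^i$ then lies on a geodesic from $1$ to $xp$, and $xz^i$ lies on a geodesic from $x$ to $xp$. Project to the tree dual to the hyperplanes with one given label. We get two geodesics with a common endpoint, and two points on them at equal distance from their starting points. In a tree, such points are no further apart than the starting points are. Summing over labels gives $|z^{-i}xz^i|\leq|x|$. These conjugates of $x$ are pairwise distinct, so $j$ is bounded. The second half of (c) follows in the same way, using $z^{-1}$ and $y$.

For (1), let $C$ be as in Theorem \ref{thm:cmp}. Let $g=aw^kb$ be reduced, with $w$ of infinite order and $k>2n+2C$, and put $p=\Phi(a)$ and $q=\Phi(aw^k)$. By \eqref{eq:power}, some geodesic from $p$ to $q$ has a subpath $\sigma$ labelled $z^{k-2n}$, with $z$ of infinite order. A hyperplane of $\sigma$ with $1$ on its positive side separates $p$ from $\med(1,p,q)$. These two points are within $C$ of each other, so there are at most $C$ such hyperplanes. If one occurs in a copy of $z$, then by nesting one occurs in every earlier copy. So they all lie in the first $C$ copies. Likewise, the hyperplanes of $\sigma$ with $\Phi(g)$ on their negative side lie in the last $C$ copies. Applying (S) to the remaining copies gives $\tw(\Phi(g))\geq k-2n-2C$.
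\end{proof}

\subsection{Twists are Undistorted}

\begin{thm}\label{thm:twist}
Let $Q\leq\Out(G)$ be a finitely generated group of admissible outer automorphisms. There is $\epsilon>0$ such that $\tau_Q(\phi)\geq\epsilon$ for every $\phi\in Q$ with a comparison triple.
\end{thm}
\begin{proof}
Put $\Theta(g,h)=\inf_{p\in G}\max\{\tw(p^{-1}gp),\tw(p^{-1}hp)\}$. This is invariant under simultaneous conjugation. By Proposition \ref{prop:tw}(1), there is $D\geq1$ such that each generator of $Q$, or its inverse, lowers $\Theta$ by at most $D$. Let $(u,x,y)$ be a comparison triple for $\phi$. A representative of $\phi^{-k}$ takes $(x,u^kyu^{-k})$ to $(x,y)$, so
\[D\,|\phi^k|\geq\Theta(x,u^kyu^{-k})-\Theta(x,y).\]
Take $\pi$ and $B$ from Proposition \ref{prop:tw}(2), and let $k>4B$ and $p\in G$. If $\pi(p)\geq k/2$, then $\pi(xp)\leq B$, so $\tw(p^{-1}xp)\geq k/2-2B$. Otherwise $q=u^{-k}p$ has $\pi(q)<B-k/2<-B$. Then $\pi(yq)\geq-B$, so
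\[\tw(p^{-1}u^kyu^{-k}p)=\tw(q^{-1}yq)\geq k/2-3B.\]
Hence $\Theta(x,u^kyu^{-k})\geq k/2-3B$, and $\tau_Q(\phi)\geq1/(2D)$.
\end{proof}

\section{Automorphisms Virtually Stretch or Twist}\label{sec:alt}

This section is devoted to the following statement.

\begin{prop}\label{prop:alt}
Let $G$ be a hyperbolic or right-angled group. There are $N\geq1$ and $\lambda>1$ such that, for every admissible $\phi\in\Out(G)$, either $\phi^N=1$, or $\str(\phi^N)\geq\lambda$, or $\phi^N$ has a comparison triple.
\end{prop}

We call this conclusion the \emph{$(N,\lambda)$-alternative} for $\phi$. It persists when $N$ is replaced by a multiple or $\lambda$ is decreased. In proving it, we may therefore replace $\phi$ by a \emph{bounded power}, meaning one whose exponent is bounded independently of $\phi$. The proof is inductive and rests on the next lemma.

\begin{lemma}\label{lem:inherit}
Suppose $\Phi(H)=H$, where $H$ is a retract of $G$, a vertex group of a splitting over finite groups, or a quasiconvex subgroup of the hyperbolic group $G$. If the outer class of $\Phi|_H$ satisfies the $(N,\lambda)$-alternative, then either $\phi$ does too, or $\Phi^N|_H$ is an inner automorphism of $H$.
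\end{lemma}
\begin{proof}
In each case $H$ is undistorted, so the stretch factor of $\Phi|_H$ is at most $\str(\phi)$. It remains to see that $(*)$ passes from $H$ to $G$. For a retract, apply the retraction to the equation $u^k=u_1u_2$. For a vertex group, the centralizer of $u^k$ lies in $H$, because $u^k$ fixes only one vertex. For hyperbolic groups, use the reformulation of $(*)$ after Definition \ref{def:triple}.
\end{proof}

\subsection{Splittings over Finite Groups}

\begin{lemma}\label{lem:finite-twist}
Let $G$ be $M$-bounded and not virtually cyclic, and let $\phi$ preserve a one-edge splitting $T$ over a finite group. Suppose that $\widehat G$ acts trivially on $T/G$, and that for each vertex $v$ the stabilizer $\widehat G_v$ acts on $G_v$ by inner automorphisms. Then $\phi^{N_0^3}$ is trivial or has a comparison triple.
\end{lemma}
\begin{proof}
For each edge $e$, choose a lift $s_e$ of $\phi$ fixing $e$, and put $t_e=s_e^{N_0^2}$. By Lemma \ref{lem:power} applied to $G_e\trianglelefteq\widehat G_e$, the element $t_e$ does not depend on the choice. Hence $t_{ge}=gt_eg^{-1}$ for $g\in G$.

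If $v$ is an endpoint of $e$, then $s_e$ is the product of an element of $G_v$ and an element centralizing $G_v$. So there is $a_{e,v}\in G_v$ such that $t_e$ acts on $G_v$ as conjugation by $a_{e,v}$, and $a_{e,v}$ is an $N_0$-th power. In particular, $a_{e,v}$ is trivial or has infinite order, and anything commuting with a positive power of $a_{e,v}$ commutes with $a_{e,v}$. Also, $t_e$ commutes with some $x_{e,v}\in G_v\setminus G_e$. We can take $a_{e,v}$ if it is nontrivial, and otherwise any element of $G_v\setminus G_e$, which is nonempty by Lemma \ref{lem:access}.

We record one observation. Let $e=[v,w]$, let $u\in G_v$ have infinite order, and suppose $g\in G$ commutes with both $u$ and $x_{e,w}$. Then $g$ fixes $v$, the only fixed vertex of $u$, and so it also fixes $x_{e,w}v\neq v$. Thus $g$ has finite order.

Suppose first that, for some $e=[v,w]$, the element $u=a_{e,v}$ fails to commute with some $y\in G_v$. Put $x=x_{e,w}$. Conjugation by $t_e$ fixes $u$ and $x$ and sends $y$ to $uyu^{-1}$. If $u^k=u_1u_2$ violates $(*)$, then $u_1$ has finite order by the observation. So a positive power of $u$ is a power of $u_2$ and commutes with $y$, a contradiction. Hence $(u,x,y)$ is a comparison triple for $\phi^{N_0^2}$.

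Otherwise each $t_e$ centralizes the groups at both endpoints of $e$. For adjacent edges $e=[v,w]$ and $e'=[v,w']$, the element $u=t_et_{e'}^{-1}$ lies in $G_v$, so it commutes with $t_e$ and $t_{e'}$. If $u$ has infinite order, then $(u,x_{e,w},x_{e',w'})$ is a comparison triple, realized by $t_e$. Here $(*)$ holds because the observation would force both $u_1$ and $u_2$ to have finite order. If every such $u$ has finite order, then the lifts $t_e^{N_0}$ all coincide. By equivariance this common lift centralizes $G$, so $\phi^{N_0^3}=1$.
\end{proof}

\begin{prop}\label{prop:free}
Given $M$ and $m$, there are $N$ and $\lambda>1$ with the following property. If $G$ is $M$-bounded with $m(G)\leq m$, and $\phi$ acts trivially on every finitely generated one-ended subgroup of $G$, then $\phi$ satisfies the $(N,\lambda)$-alternative.
\end{prop}
\begin{proof}
We induct on $m$; bounds now depend only on $M$ and $m$. There are finitely many $M$-bounded virtually cyclic groups up to isomorphism, and each has finite outer automorphism group. If $G$ is one-ended, then $\phi=1$. By Stallings' theorem these cases cover $m=0$, and we may assume that $G$ has infinitely many ends.

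By Proposition \ref{prop:periodic}, either $\str(\phi)$ is bounded away from $1$ and we are done, or a bounded power of $\phi$ preserves a one-edge splitting $T$ over a finite group. Pass to this power, and square it so that it acts trivially on $T/G$.

For a vertex $v$, let $\Phi$ be conjugation by a lift fixing $v$. If $H\leq G_v$ is finitely generated and one-ended, then $\Phi$ agrees on $H$ with conjugation by some $g\in G$. The infinite group $\Phi(H)$ fixes both $v$ and $gv$, so $g\in G_v$. Thus $\Phi|_{G_v}$ satisfies the hypothesis of the proposition, and $m(G_v)<m$. By induction and Lemma \ref{lem:inherit}, we may assume, after another bounded power, that $\widehat G_v$ acts on $G_v$ by inner automorphisms for all $v$. Lemma \ref{lem:finite-twist} finishes the proof.
\end{proof}

In particular, the alternative holds for all outer automorphisms of a finitely generated virtually free group.

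\subsection{Hyperbolic Groups}

\begin{lemma}\label{lem:cyclic-twist}
Let $G$ be an $M$-bounded hyperbolic group with a splitting over two-ended groups, in which every edge joins a two-ended vertex group to a non-elementary one. If $\phi$ acts trivially on each non-elementary vertex group, then $\phi^{N_0^2}$ is trivial or has a comparison triple.
\end{lemma}
\begin{proof}
For each non-elementary $G_v$, let $t_v$ be the $N_0$-th power of a lift of $\phi$ that centralizes $G_v$. The centralizer of $G_v$ in $G$ is finite. So by Lemma \ref{lem:power}, $t_v$ is independent of the choice, and $t_{gv}=gt_vg^{-1}$.

Let $v,v'$ be two such vertices at distance two. Their groups share an element $z$ of infinite order. The centralizer $K$ of $z$ in $\widehat G$ contains $t_v$ and $t_{v'}$. The group $K\cap G$ is an extension of $\Z$ by its finite torsion subgroup $F$. Since $z$ is central in $K$, we have $K/F\cong\Z^2$. By Lemma \ref{lem:power}, the element $u=t_v^{N_0}t_{v'}^{-N_0}\in G$ commutes with $t_v$, and it is trivial or has infinite order.

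If $u$ is trivial for all such pairs, then the lifts $t_v^{N_0}$ coincide and centralize $G$. Otherwise take a pair with $u\neq1$. The elements commuting with some positive power of $u$ form a virtually cyclic group, so we can choose $x\in G_v$ and $y\in G_{v'}$ outside it. Then $(u,x,y)$ is a comparison triple, realized by $t_v^{N_0}$.
\end{proof}

We need the canonical JSJ decomposition, due to Sela, Bowditch \cite{Bow} and Levitt \cite{Lev}. We use it in the form given in \cite[\S\S3--4]{GL}.

\begin{thm}\label{thm:jsj}
Let $G$ be a one-ended hyperbolic group that is not virtually a closed surface group. Then either $\Out(G)$ is finite, or it preserves a splitting of the kind in Lemma \ref{lem:cyclic-twist} with quasiconvex vertex groups. In the latter case, a finite index subgroup of $\Out(G)$ acts trivially on the quotient graph and on every non-elementary vertex group that is not virtually free.
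\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:alt} for hyperbolic groups]
Suppose first that $G$ is as in Theorem \ref{thm:jsj}, with $\Out(G)$ infinite. Pass to a bounded power of $\phi$ lying in the finite index subgroup. Apply Proposition \ref{prop:free} and Lemma \ref{lem:inherit} to the virtually free vertex groups. We may then assume that $\phi$ acts trivially on all non-elementary vertex groups, and Lemma \ref{lem:cyclic-twist} applies.

Next let $G$ be the fundamental group of a closed orientable surface of genus at least two. By the Nielsen--Thurston classification, a bounded power of $\phi$ is trivial, is pseudo-Anosov, or preserves an essential simple closed curve and each of its sides. In the second case the stretch factor is the dilatation, which is bounded away from $1$ in terms of the genus \cite{Pen}. In the third case, subdivide the splitting dual to the curve. Its non-elementary vertex groups are quasiconvex and free of bounded rank, so the previous argument applies.

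If $G$ is one-ended and virtually a closed surface group, choose a characteristic finite index subgroup $H$ of the kind just treated. By Lemma \ref{lem:inherit}, we may assume that $\Phi$ is the identity on $H$. Such an automorphism sends each $g$ into $gZ_G(H)$, and $Z_G(H)$ is finite. So these automorphisms form a finite group, and a bounded power of $\phi$ is trivial.

Finally, let $G$ be any hyperbolic group. The one-ended vertex groups of a Stallings--Dunwoody decomposition are quasiconvex. They form finitely many conjugacy classes, which $\Out(G)$ permutes, and every finitely generated one-ended subgroup lies in one of them. By the one-ended case and Lemma \ref{lem:inherit}, we may assume that $\phi$ acts trivially on each of them. Now apply Proposition \ref{prop:free}.
\end{proof}

\subsection{Right-Angled Groups}

\begin{lemma}\label{lem:stars}
Let $\Gamma$ be connected, and suppose that $\phi\in\Out(G_\Gamma)$ acts trivially on $G_{\st(v)}$ for every vertex $v$. In the Coxeter case, $\phi^2=1$. In the Artin case, $\phi$ is trivial or has a comparison triple.
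\end{lemma}
\begin{proof}
Choose lifts $t_v$ of $\phi$ centralizing $G_{\st(v)}$. For adjacent $v,w$, the element $u_{vw}=t_vt_w^{-1}$ centralizes $G_{\st(v)\cap\st(w)}$. As it commutes with $v$ and $w$, it also lies in that group. So it is a product of powers of pairwise adjacent vertices, and it commutes with $t_v$ and $t_w$. In the Coxeter case this gives $t_v^2=t_w^2$. By connectedness, a single lift of $\phi^2$ then centralizes every vertex.

In the Artin case, assume that $\phi$ has no comparison triple. Since $\phi$ is trivial on homology, the exponent sum of a vertex $z$ extends to a homomorphism $\chi_z\colon\widehat G\to\Z$. Say that $z$ \emph{covers} $v$ if $\st(v)\subseteq\st(z)$. The vertices covering $v$ generate the centralizer of $G_{\st(v)}$. So we are free to multiply $t_v$ by them, and $\chi_z(t_v)$ is independent of choices if $z$ does not cover $v$. For any choice of the lifts, we claim:
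\begin{itemize}
\item[$(\dagger)$] if $t_v$ and $t_w$ commute, and $z$ covers neither $v$ nor $w$, then $\chi_z(t_v)=\chi_z(t_w)$.
\end{itemize}
Indeed, put $u=t_vt_w^{-1}$, and choose vertices $x\in\st(v)\setminus\st(z)$ and $y\in\st(w)\setminus\st(z)$. Conjugation by $t_v$ fixes $u$ and $x$ and sends $y$ to $uyu^{-1}$. The homomorphism $\chi_z$ vanishes on the centralizers $G_{\st(x)}$ and $G_{\st(y)}$. So if $\chi_z(u)\neq0$, then $(*)$ holds and $(u,x,y)$ is a comparison triple.

Fix $z$. We show that $\chi_z(t_v)$ takes the same value on all vertices $v$ not covered by $z$. First let $v\in\lk(z)$. By $(\dagger)$, each vertex occurring in $u_{vz}$ covers $v$ or $z$. Multiplying $t_v$ by powers of those that cover $v$, we can arrange that $t_v$ centralizes $G_{\st(z)}$ as well. If $v,w\in\lk(z)$ are both adjusted in this way, then $t_vt_w^{-1}\in G_{\st(z)}$, so $t_v$ and $t_w$ commute. By $(\dagger)$, the value is constant on the vertices of $\lk(z)$ not covered by $z$. Now let $v\notin\st(z)$, and take a shortest path from $v$ to $\lk(z)$. No vertex of this path is covered by $z$, so $(\dagger)$ applies to each of its edges. This proves the assertion.

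Finally, multiply each $t_v$ by powers of the vertices covering $v$, so that for every $z$ the function $v\mapsto\chi_z(t_v)$ is constant on all of $\Gamma$. Then each $u_{vw}$ has zero exponent sums, so it is trivial. All the $t_v$ coincide, and $\phi=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alt} for right-angled groups]
We induct on the number of vertices, the case of at most one vertex being clear. Suppose that $\Delta$ is a proper subgraph and that a bounded power of $\phi$ preserves the conjugacy class of $G_\Delta$. By induction, Theorem \ref{thm:cmp} and Lemma \ref{lem:inherit}, we may assume that a representative of $\phi$ restricts to the identity on $G_\Delta$. We use this reduction in each case below.

If $\Gamma$ is disconnected, then the subgroups spanned by its components are the Grushko factors of $G$. The conjugacy classes of those not isomorphic to $\Z$ are permuted by $\Out(G)$. We may therefore assume that $\phi$ acts trivially on them, and hence on all finitely generated one-ended subgroups. Proposition \ref{prop:free} applies. From now on $\Gamma$ is connected.

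In the Coxeter case there are finitely many conjugacy classes of involutions. So a bounded power of $\phi$ preserves the conjugacy class of each vertex $v$, and of its centralizer $G_{\st(v)}$. If all stars are proper, we conclude by the reduction and Lemma \ref{lem:stars}. If $\st(v)=\Gamma$, then $G=\langle v\rangle\times G_{\Gamma\setminus v}$. A bounded power of $\Phi$ fixes $v$ and preserves the index two subgroup $G_{\Gamma\setminus v}$, so the reduction makes $\phi$ trivial.

In the Artin case we may assume that $\phi\in U_0$. If $\Gamma$ is a join $\Gamma_1*\Gamma_2$, then folds and partial conjugations preserve both direct factors, and the reduction makes $\phi$ trivial. Otherwise, fix a vertex $v$. We check that $U_0$ preserves $A_{\lk(v)}$ up to conjugacy. A fold $a\mapsto ab$ with $a\in\lk(v)$ has $b\in\lk(v)$. A partial conjugation by a vertex of $\st(v)$ preserves $A_{\lk(v)}$. For $z\notin\st(v)$, the set $\lk(v)\setminus\st(z)$ lies in the component of $\Gamma\setminus\st(z)$ containing $v$. So a partial conjugation by $z$ acts on $A_{\lk(v)}$ as the identity or as conjugation by $z$.

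Hence $U_0$ also preserves, up to conjugacy, the normalizer $A_\Delta$ of $A_{\lk(v)}$, where $\Delta=\lk(v)\cup\lk(\lk(v))$. This subgraph contains $\st(v)$, and it is proper because it is a join. By the reduction, we may assume that $\phi$ acts trivially on every star. Lemma \ref{lem:stars} completes the proof.
\end{proof}

\section{The General Case}\label{sec:general}

We can now combine the two lower bounds.

\begin{thm}\label{thm:main}
Let $Q$ be $\Out(G)$ or $\Aut(G)$, where $G$ is a hyperbolic group or a right-angled Coxeter group, or let $Q$ be the untwisted subgroup of $\Out(A_\Gamma)$ or $\Aut(A_\Gamma)$. Then $Q$ is translation discrete, and its finitely generated abelian subgroups are undistorted. Moreover, given a word metric on $Q$ and $k\geq1$, there is $c>0$ such that every subgroup isomorphic to $\Z^k$ has a basis $\phi_1,\dots,\phi_k$ with $|\phi_1^{p_1}\cdots\phi_k^{p_k}|\geq c\max_i|p_i|$ for all $(p_i)\in\Z^k$.
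\end{thm}
\begin{proof}
Suppose first that $Q$ consists of outer automorphisms, and let $\phi\in Q$ have infinite order. By Proposition \ref{prop:alt}, either $\str(\phi^N)\geq\lambda$ or $\phi^N$ has a comparison triple. Lemma \ref{lem:exp} and Theorem \ref{thm:twist} give
\[\tau_Q(\phi)\geq\frac1N\min\Big\{\frac{\log\lambda}{\log\kappa},\ \epsilon\Big\},\]
and the right side does not depend on $\phi$.

For groups of automorphisms, let $J=\Z/2$ in the Coxeter case and $J=\Z$ otherwise. Then $G*J$ is in the same class as $G$. Extending by the identity on $J$ embeds $\Aut(G)$ in $\Out(G*J)$ and preserves admissibility. So these groups are translation discrete as well. The remaining assertions follow from Lemma \ref{lem:lattice}.
\end{proof}

We finish with the application to the full outer automorphism group of $A_\Gamma$.

\begin{cor}\label{cor:raag}
For a finite simplicial graph $\Gamma$, the following are equivalent.
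\begin{enumerate}
\item $\Out(A_\Gamma)$ is translation discrete.
\item Every finitely generated abelian subgroup of $\Out(A_\Gamma)$ is undistorted.
\item $\Out(A_\Gamma)$ does not contain the integral Heisenberg group.
\item Whenever $v\neq w$ and $\st(v)\subseteq\st(w)$, no vertex $a\notin\{v,w\}$ has $\lk(a)\subseteq\st(v)$, and $\Gamma\setminus\st(w)$ meets at most one component of $\Gamma\setminus\st(v)$.
\end{enumerate}
\end{cor}
\begin{proof}
Lemma \ref{lem:lattice} gives (1)$\Rightarrow$(2). The center of the Heisenberg group is distorted, which gives (2)$\Rightarrow$(3). Below, $\beta$ denotes an adjacent transvection $v\mapsto vw$.

(3)$\Rightarrow$(4). Suppose (4) fails for $v,w$. If there is a vertex $a$ as in (4), let $\alpha$ be $a\mapsto av$ and let $\gamma$ be $a\mapsto aw$. Otherwise, choose vertices $x,y\notin\st(w)$ in different components of $\Gamma\setminus\st(v)$. Let $\alpha$ and $\gamma$ conjugate the component of $x$ by $v$ and by $w$ respectively. In both cases $\beta\alpha\beta^{-1}=\alpha\gamma$, and $\gamma$ commutes with $\alpha$ and $\beta$. Moreover, $\gamma$ has infinite order in $\Out(A_\Gamma)$. In the first case this is seen in homology. In the second, $w^kxw^{-k}y$ is not conjugate to $xy$ for $k\neq 0$ in the free retract $\langle w,x,y\rangle$. So $\alpha$ and $\beta$ generate a Heisenberg group in $\Out(A_\Gamma)$.

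(4)$\Rightarrow$(1). Let $V\leq\Out(A_\Gamma)$ be generated by the adjacent transvections. Two of these commute unless the multiplier of one is the vertex moved by the other. By (4), this happens only for a pair $v\mapsto vw$ and $w\mapsto wv$, and then no other adjacent transvection involves $v$ or $w$. Hence $V\cong SL_2(\Z)^p\times\Z^q$ for some $p,q$, and $V$ acts faithfully on homology. In particular, $V$ is translation discrete.

Next we check that $\beta$ commutes with $U_0$. Consider a partial conjugation by $z\neq v$. If it moves $v$, then it conjugates both $v$ and $w$ by $z$. If it fixes $v$, then it fixes $w$. Either way it commutes with $\beta$. For a partial conjugation of a component $Y$ by $v$, the commutator with $\beta$ conjugates $Y$ by $w$. By (4), the set $\Gamma\setminus\st(w)$ is contained in $Y$ or disjoint from it, so this commutator is inner. Now consider a fold $a\mapsto ab$. We have $a\neq w$, since otherwise $b\in\lk(v)\subseteq\st(a)$, whereas $a$ and $b$ are distinct and nonadjacent. So $b\neq v$ by (4). If $a=v$, then $b$ commutes with $w$. If $a\neq v$, then each of the two automorphisms fixes both letters involved in the other. In both cases they commute.

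The finite group generated by inversions and graph symmetries normalizes $U_0$ and $V$. So the product map $U_0\times V\to\Out(A_\Gamma)$ is a homomorphism with image of finite index. In homology, $V$ sends each vertex $v$ into the span of $\st(v)$. The group $U_0$ sends $v$ into the span of $\{b\mid\lk(v)\subseteq\lk(b)\}$, a set that meets $\st(v)$ only in $v$. Elements of $U_0\cap V$ therefore act by diagonal matrices with entries $\pm1$, so $U_0\cap V$ is finite. By Theorem \ref{thm:main}, $U_0\times V$ is translation discrete, and hence so is $\Out(A_\Gamma)$.
\end{proof}

\begin{thebibliography}{AHPZ25}

\bibitem[AHPZ25]{AHPZ} C. Abbott, M. Hagen, H. Petyt and A. Zalloum, \emph{Uniform undistortion from barycentres, and applications to hierarchically hyperbolic groups}, Anal. Geom. Metr. Spaces 13 (2025).

\bibitem[Ali02]{Ali} E. Alibegovi\'c, \emph{Translation lengths in $\Out(F_n)$}, Geom. Dedicata 92 (2002).

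\bibitem[BH92]{BH} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992).

\bibitem[Bow98]{Bow} B. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998).

\bibitem[BrH99]{BrH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CCV07]{CCV} R. Charney, J. Crisp and K. Vogtmann, \emph{Automorphisms of $2$-dimensional right-angled Artin groups}, Geom. Topol. 11 (2007).

\bibitem[CV09]{CV} R. Charney and K. Vogtmann, \emph{Subgroups and quotient groups of automorphism groups of RAAGs}, arXiv:0909.2444.

\bibitem[Con00]{Con} G. Conner, \emph{Discreteness properties of translation numbers in solvable groups}, J. Group Theory 3 (2000).

\bibitem[DG11]{DG} F. Dahmani and V. Guirardel, \emph{The isomorphism problem for all hyperbolic groups}, Geom. Funct. Anal. 21 (2011).

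\bibitem[Day11]{Day} M. Day, \emph{On solvable subgroups of automorphism groups of right-angled Artin groups}, Internat. J. Algebra Comput. 21 (2011).

\bibitem[FLM01]{FLM} B. Farb, A. Lubotzky and Y. Minsky, \emph{Rank-$1$ phenomena for mapping class groups}, Duke Math. J. 106 (2001).

\bibitem[FH09]{FH} M. Feighn and M. Handel, \emph{Abelian subgroups of $\Out(F_n)$}, Geom. Topol. 13 (2009).

\bibitem[Fio24]{Fio} E. Fioravanti, \emph{Coarse-median preserving automorphisms}, Geom. Topol. 28 (2024).

\bibitem[Fio25]{Fio2} E. Fioravanti, \emph{Growth of automorphisms of virtually special groups}, arXiv:2501.12321.

\bibitem[GL15]{GL} V. Guirardel and G. Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. 9 (2015).

\bibitem[HM26]{HM} E. Had\v{z}iosmanovi\'c and G. Mangioni, \emph{Outer automorphism groups of hyperbolic groups, bounded extensions, and hierarchical hyperbolicity}, arXiv:2605.23829.

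\bibitem[HW08]{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem[Lau95]{Lau} M. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. 52 (1995).

\bibitem[Lev05]{Lev} G. Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata 114 (2005).

\bibitem[Lin83]{Lin} P. Linnell, \emph{On accessibility of groups}, J. Pure Appl. Algebra 30 (1983).

\bibitem[Lym22]{Lym} R. A. Lyman, \emph{Train track maps on graphs of groups}, Groups Geom. Dyn. 16 (2022).

\bibitem[M\"uh98]{Muh} B. M\"uhlherr, \emph{Automorphisms of graph-universal Coxeter groups}, J. Algebra 200 (1998).

\bibitem[PS21]{PS} I. Papavasileiou and M. Sykiotis, \emph{Translation lengths of outer automorphisms of finitely generated free-by-finite groups}, arXiv:2112.12183.

\bibitem[Pen91]{Pen} R. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. 113 (1991).

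\bibitem[Wig16]{Wig} D. Wigglesworth, \emph{Distortion for abelian subgroups of $\Out(F_n)$}, arXiv:1612.01134.

\end{thebibliography}
\end{document}
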